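\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{Anomalous Viscosity and Resistivity of the Solar Wind Plasma from Nonlinear Kinetic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we derive the anomalous viscosity and resistivity of a collisionless plasma such as the solar wind. Earlier values come from dimensional arguments, linear damping rates, or fits to data. We expand the nonlinear gyrokinetic equations for scales above the proton gyroradius, and solve the resulting kinetic problem exactly for any smooth Alfv\'enic flow, however nonlinear. The heating is a quadratic form in the vorticity and current, Fourier transformed along the moving field lines. Its coefficients are the viscosity and resistivity, which we obtain in closed form for any plasma $\beta$ and temperature ratio, with no adjustable constant. Linear theory is recovered at one phase speed, the Alfv\'en speed. There the magnetic Prandtl number is 0.27, 3.3 and 21 for proton $\beta=1/4$, 1 and 4 at equal temperatures. Nonlinearity populates other phase speeds, at which the viscosity can be much larger. At low $\beta$ it replaces exponentially small proton heating by heating proportional to $\beta$, with an explicit coefficient. We also estimate both transport coefficients at 1 AU.
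\end{abstract}

\section{Introduction}

Coulomb collisions are so rare in the solar wind that its turbulence must be dissipated by wave-particle interactions. The classical viscosity and resistivity, about $10^{-6}$ km$^2$ s$^{-1}$ [{\it Montgomery}, 1983], therefore say little about its heating. {\it Verma} [1996] replaced them by anomalous coefficients. Taking a cascade of rate $\epsilon$ to end at the proton gyroradius $r_i$, he found at 1 AU
\begin{equation}\label{verma}
\nu\sim\lambda\sim(\epsilon r_i^4)^{1/3}\sim 50\ \text{km}^2\,\text{s}^{-1}.
\end{equation}
This estimate rests on a conjectured damping mechanism. It does not give the dependence on the plasma parameters, and it leaves the magnetic Prandtl number $\nu/\lambda$ as a number of order unity.

Later determinations are of two kinds. The first is empirical. {\it Bandyopadhyay et al.} [2023] and {\it Yang et al.} [2024] found viscous-like and resistive-like scalings in magnetosheath data and simulations, and the latter fitted coefficients to them. {\it Adhikari et al.} [2025] measured a scale-dependent viscosity in simulations. The second kind uses linear theory. The Landau and transit-time damping of oblique Alfv\'en waves is well known [{\it St\'efant}, 1970; {\it Quataert}, 1998; {\it Howes et al.}, 2006], and {\it Borovsky and Gary} [2009] estimated a viscosity from Landau damping. Linear rates, however, need not apply when the nonlinear time is comparable to the wave period.

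Nonlinear effects have been studied through weakly nonlinear Landau damping [{\it Hollweg}, 1971; {\it Lee and V\"olk}, 1973], and through test particles and resonance broadening [{\it Lehe et al.}, 2009; {\it Lynn et al.}, 2012]. The work closest to ours is that of {\it Schekochihin et al.} [2009]. They showed that at zeroth order in $k_\perp r_i$ the compressive fluctuations obey a linear equation in coordinates that follow the field lines. At that order these fluctuations take no energy from the Alfv\'enic flow, so there is no viscosity or resistivity.

In this paper we use their variables and coordinates at the next order, where the energy transfer first appears. We find that every driving term, including the nonlinear one, is a derivative of the vorticity or the current along the flow or the field. The problem therefore remains exactly solvable. To our knowledge this solution, and the coefficients that follow from it at phase speeds other than the Alfv\'en speed, are new.

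Section 2 gives the coefficients, their consequences, and estimates at 1 AU. Section 3 contains the conclusions and the limits of the calculation. The derivations are in the appendix.

\section{Calculation}

We consider Maxwellian species $s$ with distribution $F_s$, charge $q_s$, mass $m_s$, density $n_s$ and pressure $p_s=n_sT_s$, in a uniform field $B\hat{\bf z}$. We write
\[
v_s=(2T_s/m_s)^{1/2},\quad \Omega_s=\frac{q_sB}{m_sc},\quad r_s=\frac{v_s}{|\Omega_s|},\quad w=\frac{v_\perp^2}{v_s^2},\quad p=\sum_sp_s .
\]
The mass density is $\rho$, the Alfv\'en speed is $V_A$, $\beta=8\pi p_i/B^2$ and $\tau=T_i/T_e$. The Alfv\'enic fluctuations are ${\bf u}=\hat{\bf z}\times\nabla\Phi$ and ${\bf b}=\hat{\bf z}\times\nabla\Psi$, with ${\bf b}$ in velocity units. Their vorticity and current are $\zeta=\nabla_\perp^2\Phi$ and $j=\nabla_\perp^2\Psi$.

We make three assumptions.
\begin{enumerate}
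\item The fluctuations are gyrokinetic and of long wavelength, so that $b/V_A\sim k_\parallel/k_\perp\ll k_\perp r_i\ll1$. The nonlinearity parameter $k_\perp u/k_\parallel V_A$ need not be small.
\item The flow is smooth during the interval $0\le t\le t_0$. It decays along $z$, and is periodic or decaying across $z$.
\item Initially the only compressive fluctuations are those tied to $\zeta$ and $j$ by the field equations [Eq.~(\ref{dress})].
\end{enumerate}

At leading order the flow obeys reduced MHD,
\begin{equation}\label{rmhd}
\partial_t\Psi=V_A\nabla_\parallel\Phi,\qquad \frac{d\zeta}{dt}=V_A\nabla_\parallel j .
\end{equation}
Here $d/dt=\partial_t+\{\Phi,\cdot\}$, $\nabla_\parallel=\partial_z+\{\Psi,\cdot\}/V_A$, and $\{f,g\}=\hat{\bf z}\cdot(\nabla f\times\nabla g)$. The perpendicular Laplacian of the first equation is
\begin{equation}\label{theta}
\frac{dj}{dt}-V_A\nabla_\parallel\zeta=\Theta\equiv2\sum_{l=x,y}\{\partial_l\Psi,\partial_l\Phi\}.
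\end{equation}
The term $\Theta$ vanishes for waves travelling in one direction, for which $\Phi=\pm\Psi$.

In the appendix we show that the flow drives a perturbation $g_s$ of each distribution, a parallel electric field $E$, and a compression $\sigma=\delta B_\parallel/B$. To first order in $k_\perp r_i$ they satisfy
\begin{equation}\label{kin}
\frac{dg_s}{dt}+v_\parallel\nabla_\parallel g_s=v_\parallel F_s\left[\frac{q_sE}{T_s}-w\nabla_\parallel\sigma+\frac{w}{2\Omega_s}\left(\frac1{V_A}\frac{dj}{dt}-\nabla_\parallel\zeta\right)\right],
\end{equation}
\begin{equation}\label{con1}
\sum_sq_s\!\int\! g_s\,d^3v=-\frac{c\rho}{B}\zeta,\qquad \sum_sq_s\!\int\! v_\parallel g_s\,d^3v=\frac{c\rho V_A}{B}j,
\end{equation}
\begin{equation}\label{con2}
(\rho V_A^2+2p)\sigma+\frac32\zeta\sum_s\frac{p_s}{\Omega_s}+\sum_sT_s\!\int\! wg_s\,d^3v=0 .
\end{equation}
The last term of Eq.~(\ref{kin}) is proportional to $\Theta$, and is absent from linear theory.

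The commutator of $d/dt$ and $\nabla_\parallel$ is $\{\partial_t\Psi-V_A\nabla_\parallel\Phi,\cdot\}/V_A$, which vanishes by Eq.~(\ref{rmhd}). We can therefore label the field lines by a point ${\bf a}$ that is constant along both ${\bf u}$ and the total field. Both motions preserve area, so $d^3r=d^2a\,dz$. In the coordinates $({\bf a},z,t)$ we have $d/dt=\partial_t$ and $\nabla_\parallel=\partial_z$, and Eqs.~(\ref{kin})--(\ref{con2}) are linear with constant coefficients. On each field line we define
\begin{equation}\label{ft}
\hat j=\int_0^{t_0}\!dt\int\!dz\;j\,e^{i\omega t-ikz},\qquad \hat\zeta=-\frac{kV_A}{\omega}\hat j,\qquad M=\frac{\omega}{|k|V_A}.
\end{equation}
By Eq.~(\ref{rmhd}), $\hat\zeta$ is the transform of $\zeta$ held at its end values outside the interval. The number $M$ is the phase speed along the moving field line, in units of $V_A$.

Let $H_s$ be the free energy left in fine velocity-space structure of species $s$ if the driving stops at $t_0$. Weak collisions turn it into heat [{\it Howes et al.}, 2006]. The sum of the $H_s$ is the energy lost by the Alfv\'enic flow, apart from reversible terms that involve the end values of $\zeta$ and $j$. Equation (\ref{heat}) of the appendix gives $H_s$ for any set of species.

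We now take protons and electrons, and expand in $(m_e/m_i)^{1/2}$ for phase speeds well below $v_e$. We attribute the proton heat to viscosity and the electron heat to resistivity. Our main result is
\begin{equation}\label{main}
H_i=\rho\!\int\! d^2a\,\frac{dk\,d\omega}{(2\pi)^2}\,\nu\,|\hat\zeta|^2,\qquad H_e=\rho\!\int\! d^2a\,\frac{dk\,d\omega}{(2\pi)^2}\,\lambda\,|\hat j|^2,
\end{equation}
with
\begin{align}
\nu&=\frac{\sqrt\pi}{2}|k|v_ir_i^2\,N,& N&=\xi^2e^{-\xi^2}\left(|X|^2+|Y|^2\right),\label{nu}\\
\lambda&=\frac{\sqrt\pi}{2}|k|v_ed_e^2\,\Lambda,& \Lambda&=|1-RX|^2+\left|Y-\tfrac12(1-M^2)\right|^2 .\label{lam}
\end{align}
Here $d_e$ is the electron inertial length, $\xi=M/\sqrt\beta$, and $R=1+\xi Z(\xi)$, with $Z$ the plasma dispersion function. The amplitudes are
\begin{equation}\label{XY}
X=\frac{(2/\beta+1-R)s_1+(1+\tau)s_2}{\Delta},\qquad Y=\frac{(\tau+R)s_2-(1-R)s_1}{\Delta},
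\end{equation}
where
\[
s_1=\tfrac12(1+M^2),\qquad s_2=(1+1/\beta)(1-M^2)-\tfrac32,
\]
\[
\Delta=(\tau+R)(2/\beta+1-R)+(1+\tau)(1-R).
\]
No statistical closure or assumed resonance width enters these formulas. The magnetic Prandtl number follows as
\begin{equation}\label{pm}
\frac\nu\lambda=\beta\left(\frac{\tau m_i}{m_e}\right)^{1/2}\frac N\Lambda .
\end{equation}

Table 1 lists values for $\beta=\tau=1$, where $\Delta=5-R^2$. They follow by substituting tabulated values of $Z$. At $M=1$ and $\tau=1$, Eq.~(\ref{pm}) gives $\nu/\lambda=0.27$, 3.3 and 21 for $\beta=1/4$, 1 and 4. Thus the Prandtl number changes by nearly two orders of magnitude over a range of $\beta$ that is common at 1 AU.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
$M$&$R$&$N$&$\Lambda$&$\nu/\lambda$\\
\hline
0&1&0&0.31&0\\
0.5&$0.576+0.690i$&0.020&0.87&0.96\\
1&$-0.076+0.652i$&0.083&1.06&3.3\\
1.5&$-0.285+0.280i$&0.31&0.85&15\\
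2&$-0.205+0.065i$&0.39&0.61&27\\
2.5&$-0.115+0.009i$&0.18&0.60&13\\
3&$-0.070+0.001i$&0.038&0.64&2.6\\
\hline
\end{tabular}
\caption{Transport functions for $\beta=\tau=1$.}
\end{table}

Linear theory provides an independent check at $M=1$. A wave damped by our viscosity decays at the rate $\gamma=\nu k_\perp^2/2$. The gyrokinetic dispersion relation, Eq.~(41) of {\it Howes et al.} [2006], becomes for small $k_\perp r_i$ and massless electrons
\[
\frac{k^2V_A^2}{\omega^2}=1-\frac{k_\perp^2r_i^2}{2}\left[\frac34+\frac1A-\frac{(3A/2+1-R)^2}{A\Delta}\right],\qquad A=\tau+R .
\]
Both expressions give $\gamma=0.0366\,k_\perp^2r_i^2|k|V_A$ for $\beta=\tau=1$. Both give $\gamma=(9/32\sqrt\pi)k_\perp^2r_i^2|k|v_i$ for $\beta\gg1$. Also, at $M=1$ and low $\beta$ we have $\Lambda\to1$, which is the familiar electron Landau damping.

We now turn to the nonlinear effects. Equations (\ref{rmhd}) and (\ref{theta}) give
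\begin{equation}\label{wave}
ikV_A(M^2-1)\hat\zeta=\hat\Theta ,
\end{equation}
apart from end terms. Any interaction with $\Theta\ne0$ therefore puts power at $|M|\neq1$, where the coefficients are quite different. In Table 1 the viscosity at $M=2$ is almost five times its linear value.

The difference is greatest at low $\beta$, where the linear viscosity is proportional to $e^{-1/\beta}$. Consider two wave packets of finite length and arbitrary amplitude that arrive from $z=\pm\infty$, collide, and separate. We assume only that the flow stays smooth. There are then no end terms, and $\Theta$ is confined to the collision. The appendix shows that as $\beta\to0$ the protons with $|v_\parallel|<V_A/2$, which are all but an exponentially small fraction, receive
\begin{equation}\label{coll}
H_i\simeq\frac{\rho\beta r_i^2}{32}\left[1+\left(1+\frac{2T_e}{T_i}\right)^2\right]\int\! d^2a\,dz\left(\int\!\Theta\,dt\right)^2 .
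\end{equation}
The integral does not vanish in general. For example, weak packets $f_1(z+V_At)\cos{\bf k}_1\!\cdot{\bf r}$ and $f_2(z-V_At)\cos{\bf k}_2\!\cdot{\bf r}$ in $\Phi$ have
\[
\Theta=4({\bf k}_1\cdot{\bf k}_2)({\bf k}_1\times{\bf k}_2)_z\,f_1f_2\cos{\bf k}_1\!\cdot{\bf r}\,\cos{\bf k}_2\!\cdot{\bf r}.
\]
Linear theory thus underestimates the proton heating by a factor that grows without bound as $\beta\to0$. {\it Schekochihin et al.} [2019] showed that Alfv\'enic fluctuations give no ion heating at zeroth order in $\beta$. Equation (\ref{coll}) is the first nonzero term at long wavelengths.

Equation (\ref{main}) also bounds the heating by equal-time quantities. Let $|\nabla_\parallel|$ denote multiplication by $|k|$ along a field line, and let
\[
I=\int_0^{t_0}\!dt\int\! d^3r\;j\,|\nabla_\parallel|\,j .
\]
Parseval's theorem and $|\hat j|=|M\hat\zeta|$ give, for every flow,
\begin{equation}\label{bounds}
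\frac{2H_i}{\sqrt\pi\rho v_ir_i^2I}\le\sup_M\frac N{M^2},\qquad \inf_M\Lambda\le\frac{2H_e}{\sqrt\pi\rho v_ed_e^2I}\le\sup_M\Lambda .
\end{equation}
Both suprema are finite and the infimum is positive (see the appendix).

Suppose in addition that the flow is statistically steady and homogeneous along the field lines for many correlation times. Let $S(k,\omega)$ be the spectrum of $\zeta$, and let $P(M)$ be the normalized distribution of $M$ under the weight $|k|S$. Dividing Eq.~(\ref{main}) by the volume, the duration and $\rho\langle\zeta^2\rangle$ gives the effective viscosity
\begin{equation}\label{nueff}
\nu_{\rm eff}=\frac{\sqrt\pi}2\,\bar kv_ir_i^2\int\! NP\,dM,\qquad \bar k=\frac{\langle\zeta|\nabla_\parallel|\zeta\rangle}{\langle\zeta^2\rangle}.
\end{equation}
Since the spectrum of $j$ is $M^2S$, the distribution obeys the sum rule
\begin{equation}\label{sum}
\int\! M^2P\,dM=\frac{\langle j|\nabla_\parallel|j\rangle}{\langle\zeta|\nabla_\parallel|\zeta\rangle}\equiv\frac1{r_A},
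\end{equation}
where $r_A$ is a gradient-weighted Alfv\'en ratio. For a fixed bounded $P$ that is continuous at $M=0$, the appendix gives
\begin{align}
\nu_{\rm eff}&\simeq\frac\pi{16}\left[1+(1+2/\tau)^2\right]\beta P(0)\,\bar kV_Ar_i^2&&(\beta\to0),\label{low}\\
\nu_{\rm eff}&\ge\frac{(1+2/r_A)^2}{16\sqrt\pi}\,\bar kv_ir_i^2&&(\beta\to\infty).\label{high}
\end{align}
At $r_A=1$ the right side of Eq.~(\ref{high}) is the linear value. An excess of magnetic energy, as is usual in the solar wind, can therefore only raise the high-$\beta$ viscosity. For $r_A=0.7$ it does so by a factor of at least 1.65.

Finally we estimate the coefficients at 1 AU. This step is phenomenological. We take $v_i=V_A=50$ km s$^{-1}$, $\tau=1$, $r_i=100$ km and $\epsilon=10^{-3}$ km$^2$ s$^{-3}$, as in {\it Verma} [1996]. We fix $k$ by critical balance, $|k|V_A\approx(\epsilon k_\perp^2)^{1/3}$ [{\it Goldreich and Sridhar}, 1995]. Equation (\ref{nu}) then becomes
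\begin{equation}\label{est}
\nu\approx\frac{\sqrt{\pi\beta}}2\,N\,(k_\perp r_i)^{2/3}\,(\epsilon r_i^4)^{1/3}.
\end{equation}
This has the form of Eq.~(\ref{verma}), now with a calculated factor and a scale dependence. Between $M=1$ and $M=2$, $\nu$ rises from about 3 to 16 and $\lambda$ falls from about 1 to 0.6, both in units of $(k_\perp r_i)^{2/3}$ km$^2$ s$^{-1}$. For these parameters the first assumption requires $0.03\ll k_\perp r_i\ll1$.

Even when extrapolated to $k_\perp r_i=1$, these values lie below Eq.~(\ref{verma}), which assigns the whole cascade to that scale. This suggests that at $\beta=1$ much of the energy passes to smaller scales, as {\it Quataert} [1998] inferred from linear damping.

\section{Conclusions and Discussion}

We have derived the viscosity and resistivity of a collisionless Maxwellian plasma above the proton gyroradius, Eqs.~(\ref{nu}) and (\ref{lam}). They give the leading-order heating by any smooth Alfv\'enic flow, at any strength of the nonlinearity. Both depend on the phase speed along the moving field lines, and linear theory samples them at only one speed. The magnetic Prandtl number depends strongly on $\beta$. At low $\beta$ the proton heating is nonlinear in origin and is proportional to $\beta$.

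The calculation has several limits. Equations (\ref{kin})--(\ref{con2}) come from an ordered expansion, for which we give no remainder estimate; their solution is exact. The expansion does not cover $k_\perp r_i\ge1$, cyclotron or stochastic heating, or non-Maxwellian backgrounds. Our coefficients therefore should not be equated with those of {\it Yang et al.} [2024], which include the kinetic scales. Those authors also define the resistivity by the electric work in the electron frame, which divides the dissipation differently. We have not treated the thermal diffusivity or the eddy viscosity.

The solution also requires frozen field lines. In a fully developed strong cascade the lines lose their identity in about one turnover time, and plasma echoes then alter the phase mixing [{\it Meyrand et al.}, 2019]. For such a cascade our formulas, including the values at 1 AU, are estimates. Equations (\ref{main}) and (\ref{coll}) contain no free parameter, and can be tested directly in gyrokinetic simulations of colliding wave packets.

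\appendix
\section*{Appendix}

In this appendix we derive Eqs.~(\ref{kin})--(\ref{con2}), solve them, and obtain the limits used in section 2. We omit the species index where possible, and write $\int$ for $\int d^3v$.

{\it Expansion.} The perturbed distribution is $h-(2\Omega_s/v_s^2)\Phi F$. In our variables the collisionless gyrokinetic equations [{\it Howes et al.}, 2006, Eqs.~(25)--(28)] are
\begin{equation}\label{gk}
\partial_th+v_\parallel\partial_zh+\{\chi,h\}=\frac{2\Omega_s}{v_s^2}F\,\partial_t\chi ,
\end{equation}
\[
\chi=\Pi+\frac{v_\parallel}{V_A}J_0\Psi,\qquad \Pi=J_0\Phi+\frac{v_\perp^2}{2\Omega_s}\tilde J_1\sigma ,
\]
\begin{equation}\label{field}
\begin{gathered}
\sum_sq_s\left(\int\! J_0h-\frac{2\Omega_s}{v_s^2}n_s\Phi\right)=0,\qquad \sum_sq_s\!\int\! v_\parallel J_0h=\frac{c\rho V_A}Bj,\\
\rho V_A^2\sigma+\sum_sT_s\!\int\! w\tilde J_1h=0 .
\end{gathered}
\end{equation}
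The gyroaveraging operators $J_0(x)$ and $\tilde J_1=2J_1(x)/x$, with $x=k_\perp v_\perp/\Omega_s$, have the expansions
\[
J_0=1+\tfrac14wr_s^2\nabla_\perp^2+\dots,\qquad \tilde J_1=1+\tfrac18wr_s^2\nabla_\perp^2+\dots
\]
Following {\it Schekochihin et al.} [2009], we put $h=(2\Omega_s/v_s^2)F\Pi+g$. Equation (\ref{gk}) becomes, without approximation,
\begin{equation}\label{gexact}
\partial_tg+v_\parallel\partial_zg+\{\chi,g\}=\frac{2\Omega_s}{v_s^2}v_\parallel F\left[\frac{\partial_tJ_0\Psi}{V_A}-\partial_z\Pi-\frac{\{J_0\Psi,\Pi\}}{V_A}\right].
\end{equation}

Let $\delta=k_\perp r_i$. In units of $u/v_i$, the quantity $2\Omega_i\Phi/v_i^2$ is of order $1/\delta$, while $g/F$, $\sigma$ and $\zeta/\Omega_i$ are of order $\delta$. Through relative order $\delta^2$ the square bracket equals
\[
\frac{cE}B-\frac{v_\perp^2}{2\Omega_s}\nabla_\parallel\sigma+\frac{wr_s^2}4\left(\frac{\partial_tj-\{j,\Phi\}}{V_A}-\partial_z\zeta-\frac{\{\Psi,\zeta\}}{V_A}\right),
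\]
where $cE/B=\partial_t\Psi/V_A-\nabla_\parallel\Phi$. If $cE/B$ were comparable to $\nabla_\parallel\Phi$, it would drive a current $\delta^{-2}$ times larger than Eq.~(\ref{field}) allows. It is thus smaller by $\delta^2$, which gives the first of Eqs.~(\ref{rmhd}).

The round bracket is $V_A^{-1}dj/dt-\nabla_\parallel\zeta$. On the left of Eq.~(\ref{gexact}) we may set $\chi=\Phi+v_\parallel\Psi/V_A$, with relative error $\delta^2$. This gives Eq.~(\ref{kin}). The Maxwellian averages of $w$ and $w^2$ are 1 and 2, so to the same accuracy
\[
\int\! J_0h=n_s\left(\frac{2\Omega_s}{v_s^2}\Phi+\frac\zeta{\Omega_s}+\sigma\right)+\int\! g,
\]
\[
\int\! w\tilde J_1h=n_s\left(\frac{2\Omega_s}{v_s^2}\Phi+\frac{3\zeta}{2\Omega_s}+2\sigma\right)+\int\! wg .
\]
With $\sum q_sn_s=0$ and $\sum q_sn_s/\Omega_s=c\rho/B$, Eqs.~(\ref{field}) reduce to Eqs.~(\ref{con1}) and (\ref{con2}). The charge moment of Eq.~(\ref{kin}) then gives the second of Eqs.~(\ref{rmhd}).

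{\it Free energy.} Gyrokinetics conserves the sum of $\sum_sT_s\int\delta f_s^2/2F_s$ and the perturbed magnetic energy, integrated over space. In terms of $g$ this invariant is the Alfv\'enic energy (with its gyroradius correction) plus
\[
W[g,\sigma]=\int\! d^3r\left[\sum_sT_s\!\int\!\frac{(g+wF\sigma)^2}{2F}+\frac{\rho V_A^2\sigma^2}2\right].
\]
There is no cross term, because the difference between $\Phi$ and its gyroaverage has zero mean on a ring.

We separate the part of the response that is tied to the instantaneous flow,
\begin{equation}\label{dress}
g^0=-F\left[w\left(\sigma^0+\frac\zeta{2\Omega_s}\right)+\frac{q_s\psi^0}{T_s}\right]+v_\parallel Fj\left[\frac w{2\Omega_sV_A}+\frac{\kappa q_s}{T_s}\right],
\end{equation}
\[
\sigma^0=-\frac{\zeta\sum p_s/\Omega_s}{2\rho V_A^2},\quad \psi^0=\frac{c\rho\zeta}{2B\sum q_s^2n_s/T_s},\quad \kappa=\frac{c\,(\rho V_A-p/2V_A)}{B\sum q_s^2n_s/m_s}.
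\]
The pair $(g^0,\sigma^0)$ satisfies Eqs.~(\ref{con1}) and (\ref{con2}). Put $G=g-g^0$, $\sigma'=\sigma-\sigma^0$ and $E'=E+\partial_z\psi^0-\kappa\partial_tj$, with all derivatives now taken at fixed ${\bf a}$. Using $\partial_t\zeta=V_A\partial_zj$, we obtain
\begin{equation}\label{G}
(\partial_t+v_\parallel\partial_z)G=v_\parallel F\left(\frac{q_sE'}{T_s}-w\partial_z\sigma'\right)+FC\,\partial_zj,
\end{equation}
\[
C=V_A\left[w\left(\frac{\sigma^0}\zeta+\frac1{2\Omega_s}\right)+\frac{q_s\psi^0}{T_s\zeta}\right]-v_\parallel^2\left[\frac w{2\Omega_sV_A}+\frac{\kappa q_s}{T_s}\right].
\]
The function $C$ depends only on velocity. The perturbation $G$ satisfies Eqs.~(\ref{con1}) and (\ref{con2}) with $\zeta=j=0$, and our third assumption is that $G=0$ at $t=0$. Since $W[g^0,\sigma^0]$ depends only on the instantaneous $\zeta$ and $j$, the Alfv\'enic energy lost by time $t_0$ is $W[G,\sigma']$ up to terms that involve their end values.

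To evaluate $W[G,\sigma']$ we set $j=0$ and hold $\zeta$ fixed outside $[0,t_0]$. Multiply Eq.~(\ref{G}) by $T_sG/F$, sum over species, and integrate. The $E'$ term vanishes because $G$ carries no current. For $j=0$, the $w$ moment of Eq.~(\ref{G}) and the pressure balance turn the $\sigma'$ term into a time derivative. Hence
\[
\int\! d^3r\left[\sum_sT_s\!\int\!\frac{G^2}{2F}-\frac12(\rho V_A^2+2p)\sigma'^2\right]=W[G,\sigma']
\]
is constant for $t>t_0$, and we may evaluate it as $t\to\infty$.

{\it Solution.} Write $\hat E=-ik\hat\psi$, and measure $\hat\psi$ and $\hat\sigma$ in units of $\hat\zeta/\Omega_i$. By Eq.~(\ref{ft}), the transform of $V_A^{-1}\partial_tj-\partial_z\zeta$ is $ik(M^2-1)\hat\zeta$. Equation (\ref{kin}) therefore gives
\begin{equation}\label{ghat}
(\omega-kv_\parallel)\hat g=kv_\parallel F\left[X_s+(w-1)Y_s\right]\frac{\hat\zeta}{\Omega_i},
\end{equation}
\[
Y_s=\hat\sigma+(1-M^2)\frac{\Omega_i}{2\Omega_s},\qquad X_s=Y_s+\frac{q_s\hat\psi}{T_s}.
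\]
Let $\xi_s=\omega/|k|v_s$ and $R_s=1+\xi_sZ(\xi_s)$, so that $\int Fkv_\parallel/(\omega-kv_\parallel)=-n_sR_s$. The charge and pressure constraints become
\begin{equation}\label{sys}
\begin{gathered}
\sum_sq_sn_sR_sX_s=\sum_sq_sn_s\frac{\Omega_i}{\Omega_s},\\
\sum_sp_sR_s(X_s+Y_s)=(\rho V_A^2+2p)\hat\sigma+\frac32\sum_sp_s\frac{\Omega_i}{\Omega_s}.
\end{gathered}
\end{equation}

These two equations for $\hat\psi$ and $\hat\sigma$ are nonsingular for ${\rm Im}\,\omega\ge0$. A homogeneous solution with ${\rm Im}\,\omega>0$ would be a growing mode, which the conservation of the positive quantity $W$ forbids. For real $\omega$, multiplying the homogeneous equations by $\hat\psi^*$ and $\hat\sigma^*$ and adding gives
\[
\sum_sp_sR_s\left(|X_s|^2+|Y_s|^2\right)=(\rho V_A^2+2p)|\hat\sigma|^2 .
\]
For $\omega\ne0$, ${\rm Im}\,R_s=\sqrt\pi\xi_se^{-\xi_s^2}$ has the same sign for all species, so $X_s=Y_s=0$. For $\omega=0$ the equations decouple and give $\hat\psi=\hat\sigma=0$.

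At each $k\ne0$, $\sigma'$ and $E'$ are combinations of low moments of $G$; for $E'$ this follows from the current moment of Eq.~(\ref{G}). Their transfer functions from $\hat j$ are thus analytic and bounded in the upper half plane, and fall as $1/\omega$. Hence $\sigma'$ and $E'$ are square integrable in time, and $\sigma'\to0$ as $t\to\infty$.

Integrating Eq.~(\ref{G}) along characteristics now shows that $e^{ikv_\parallel t}G$ tends to the transform of its right side at $\omega=kv_\parallel$. There the right sides of Eqs.~(\ref{G}) and (\ref{kin}) agree, since they differ by a multiple of $(\omega-kv_\parallel)\hat g^0$. The limit of the volume integral of $T_s\int G^2/2F$ is therefore
\[
H_s=\int\! d^2a\,\frac{dk}{2\pi}\int\frac{T_sF}2k^2v_\parallel^2\left|X_s+(w-1)Y_s\right|^2\frac{|\hat\zeta|^2}{\Omega_i^2}\bigg|_{\omega=kv_\parallel}.
\]
The factor $w-1$ has mean zero and variance one. Changing variable from $v_\parallel$ to $\omega$, we obtain
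\begin{equation}\label{heat}
H_s=\frac{\sqrt\pi p_sv_s}{\Omega_i^2}\int\! d^2a\,\frac{dk\,d\omega}{(2\pi)^2}\,|k|\,\xi_s^2e^{-\xi_s^2}\left(|X_s|^2+|Y_s|^2\right)|\hat\zeta|^2 .
\end{equation}
This holds for any species and mass ratios, and $\sum_sH_s$ equals $W[G,\sigma']$ at $t_0$.

For protons and light electrons, $R_e\to1$ and $\Omega_i/\Omega_e\to0$. We write $X=X_i$, $Y=Y_i$ and $R=R_i$. Then $Y_e=Y-(1-M^2)/2$ and $X_e=Y_e-\tau(X-Y)$, and the first of Eqs.~(\ref{sys}) reads $X_e=RX-1$. The system becomes
\[
(\tau+R)X-(1+\tau)Y=s_1,\qquad (1-R)X+(2/\beta+1-R)Y=s_2,
\]
whose solution is Eq.~(\ref{XY}). Equations (\ref{main})--(\ref{lam}) follow from Eq.~(\ref{heat}), using $\xi_e^2|\hat\zeta|^2=V_A^2|\hat j|^2/v_e^2$ and $d_e^2=(m_e/m_i)V_A^2/\Omega_i^2$.

{\it Bounds.} The imaginary-part argument above also shows that $\Delta\ne0$ for real $\xi$. At large $|\xi|$ we have $R\simeq-1/2\xi^2$, and both $X$ and $Y$ equal $-M^2/2+O(1)$. Hence $N/M^2$ and $\Lambda$ are bounded. In terms of the electron amplitudes, the pressure constraint is
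\[
\left(\frac2\beta+2+\frac{1+R}\tau\right)Y_e-\left(2+\frac{1+R}\tau\right)X_e=\frac12 .
\]
Since $R=\frac12\int_0^\infty y\,e^{i\xi y-y^2/4}dy$, we have $|R|\le1$. The Cauchy--Schwarz inequality then gives
\[
\Lambda\ge\tfrac1{16}\left[(1+1/\beta+1/\tau)^2+(1+1/\tau)^2\right]^{-1}>0 .
\]

{\it Low $\beta$.} As $\beta\to0$ at fixed $\xi$, Eq.~(\ref{XY}) gives $Y\to1/2$ and $X\to(2+\tau)/[2(\tau+R)]$. For small $\beta$, $|\beta\Delta|$ is bounded away from zero. Thus $N$ is dominated by a fixed polynomial times $e^{-\xi^2}$, and we may take the limit under the integrals. We use
\[
\frac{\xi^2e^{-\xi^2}}{|\tau+R|^2}=-\frac1{\sqrt\pi}\,{\rm Im}\left[\frac\xi{\tau+R}-\frac\xi\tau\right].
\]
The bracket is analytic in the upper half plane, because ion sound in a Maxwellian plasma is stable. It behaves as $1/(2\tau^2\xi)$ at infinity, so its integral along the real axis is $-i\pi/2\tau^2$. Therefore
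\begin{equation}\label{intN}
\int_{-\infty}^\infty\! N\,d\xi\to\frac{\sqrt\pi}8\left[1+(1+2/\tau)^2\right].
\end{equation}
With $dM=\sqrt\beta\,d\xi$, Eq.~(\ref{nueff}) now gives Eq.~(\ref{low}).

For the colliding packets, protons with $|v_\parallel|<V_A/2$ correspond to $|M|<1/2$, where the free waves contribute nothing to $\hat\zeta$. Inserting Eq.~(\ref{wave}) in Eq.~(\ref{main}) gives
\[
H_i=\frac{\rho\beta r_i^2}{4\sqrt\pi}\int\! d^2a\,\frac{dk}{2\pi}\int_{|M|<1/2}\!d\xi\;\frac{N\,|\hat\Theta(k,|k|v_i\xi)|^2}{(1-\beta\xi^2)^2}.
\]
As $\beta\to0$, $\hat\Theta$ tends to its value at $\omega=0$. Equation (\ref{intN}) and Parseval's theorem then give Eq.~(\ref{coll}).

{\it High $\beta$.} As $\beta\to\infty$ at fixed $M\ne0$, we have $1-R\simeq-i\sqrt\pi\xi$ and $\Delta\simeq2(1+\tau)(1-R)$. Thus $X\simeq Y\simeq-(1+2M^2)/[4(1-R)]$, and
\[
N\to\frac{(1+2M^2)^2}{8\pi}.
\]
Fatou's lemma, Jensen's inequality and the sum rule (\ref{sum}) give $\liminf\int NP\,dM\ge(1+2/r_A)^2/8\pi$, which is Eq.~(\ref{high}).

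\section*{References}
\begin{small}
\begin{description}
\item Adhikari, S., et al., arXiv:2509.04374, 2025.
\item Bandyopadhyay, R., et al., {\it Phys. Plasmas, 30}, 080702, 2023.
\item Borovsky, J. E., and S. P. Gary, {\it Phys. Plasmas, 16}, 082307, 2009.
\item Goldreich, P., and S. Sridhar, {\it Astrophys. J., 438}, 763, 1995.
\item Hollweg, J. V., {\it Phys. Rev. Lett., 27}, 1349, 1971.
\item Howes, G. G., et al., {\it Astrophys. J., 651}, 590, 2006 (astro-ph/0511812).
\item Lee, M. A., and H. J. V\"olk, {\it Astrophys. Space Sci., 24}, 31, 1973.
\item Lehe, R., I. J. Parrish, and E. Quataert, {\it Astrophys. J., 707}, 404, 2009.
\item Lynn, J. W., et al., {\it Astrophys. J., 758}, 78, 2012.
\item Meyrand, R., A. Kanekar, W. Dorland, and A. A. Schekochihin, {\it Proc. Natl. Acad. Sci., 116}, 1185, 2019.
\item Montgomery, D., in {\it Solar Wind Five}, NASA CP-2280, 107, 1983.
\item Quataert, E., {\it Astrophys. J., 500}, 978, 1998.
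\item Schekochihin, A. A., et al., {\it Astrophys. J. Suppl., 182}, 310, 2009.
\item Schekochihin, A. A., Y. Kawazura, and M. A. Barnes, {\it J. Plasma Phys., 85}, 905850303, 2019.
\item St\'efant, R. J., {\it Phys. Fluids, 13}, 440, 1970.
\item Verma, M. K., {\it J. Geophys. Res., 101}, 27543, 1996 (chao-dyn/9509002).
\item Yang, Y., et al., {\it Mon. Not. R. Astron. Soc., 528}, 6119, 2024.
\end{description}
\end{small}

\end{document}
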